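\documentclass[twoside,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\bR{\mathbb R}
\def\e{\epsilon}
\def\p{\partial}
\def\angt{\langle t\rangle}
\def\cM{\mathcal M}
\def\cK{\mathcal K}
\allowdisplaybreaks

\begin{document}

\title{\normalsize\bf GLOBAL ANALYTIC SOLUTIONS OF THE 3D PRANDTL EQUATIONS WITHOUT SYMMETRY, AND THE SHARP LIFESPAN OF SMALL SOLUTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the three dimensional Prandtl equations with zero outflow. We prove that every tangentially analytic datum of small size $\e$ generates a global, decaying solution after a correction of size $O(e^{-c/\e})$, supported at distance at least $e^{c/\e}$ from the wall. No symmetry, moment condition or Gaussian decay is assumed. We also prove that the correction cannot be omitted. The uncorrected solution exists up to time $e^{c/\e}$, but axially symmetric data satisfying one sign condition blow up before time $e^{C/\e}$. This remains true after any symmetric correction whose size is $e^{-C/\e}$, or which is bounded and supported beyond $e^{C/\e}$. The blowing up data include some that satisfy the hypotheses of the global existence theorem of Pan and Xu \cite{PX1}, and of its two dimensional counterparts \cite{PZ,WWZ}. As statements about the Prandtl equations, those theorems therefore fail, and our result provides a replacement for general three dimensional analytic flows.
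\end{abstract}

\section{Introduction}

This paper concerns the long time behavior of small solutions of the Prandtl equations with zero outflow,
\begin{equation}\label{P}
\left\{
\begin{aligned}
&\p_tu+(u\cdot\nabla)u+w\p_zu=\p_z^2u,\qquad t>0,\ x\in\bR^d,\ z>0,\\
&\nabla\cdot u+\p_zw=0,\\
&(u,w)|_{z=0}=0,\qquad \lim_{z\to+\infty}u=0.
\end{aligned}\right.
\end{equation}
Here $u\in\bR^d$ is the tangential velocity, $w$ is the normal velocity, and $\nabla=\nabla_x$. The three dimensional system is the case $d=2$. The proofs also cover the two dimensional system, $d=1$.

Since $w$ is recovered from $\nabla\cdot u$, the term $w\p_zu$ costs one tangential derivative, and no diffusion compensates for this loss. In Sobolev spaces, well-posedness is known under monotonicity and structural conditions; see \cite{OS,AWXY,MW,LWY}, and \cite{XZ} for global weak solutions. Without monotonicity the linearized problem can be ill-posed \cite{GD}.

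For analytic data, local solutions were constructed by Sammartino and Caflisch \cite{SC}, and analyticity in $x$ alone is enough \cite{LCS,KV}. The local theory extends to the Gevrey class 2, by Dietert and G\'erard-Varet \cite{DG} for $d=1$ and by Li, Masmoudi and Yang \cite{LMY} for $d=2$. Finite time blow-up for large data was found by E and Engquist \cite{EE}; see also \cite{KVW,CGIM}.

For analytic data of size $\e$, Zhang and Zhang \cite{ZZ} obtained a lifespan of order $\e^{-4/3}$. Ignatova and Vicol \cite{IV} raised this to $\exp(\e^{-1}/\log\e^{-1})$ for $d=1$, and Lin and Zhang \cite{LZ} proved almost global existence for $d=2$. For Gevrey-2 data and $d=2$, Pan and Xu \cite{PX2} reached every power $\e^{-M}$. Global existence has been stated for small data with Gaussian decay in $z$ and zero mean, $\int_0^\infty u_0\,dz=0$. This was done for $d=1$ by Paicu and Zhang \cite{PZ} in the analytic class and by Wang, Wang and Zhang \cite{WWZ} in the Gevrey class 2. Pan and Xu \cite{PX1} treated axially symmetric analytic flows without swirl, and later their Gevrey-2 analogue \cite{PX3}. We know of no global result for general small three dimensional analytic data.

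Our aim is to remove the symmetry from \cite{PX1}. It turns out that the form of the statement must change, even for symmetric flows. The paper makes two contributions.

First, we construct global solutions for $d=2$ with no symmetry, whose initial values are arbitrary small analytic functions in a slab $\{z\le R\}$. The width $R$ may be exponentially large (Theorem \ref{main}). These solutions have the radius of analyticity and the rate of decay asserted in \cite{PX1}. The obstruction to decay is the first moment $\int_0^\infty zu\,dz$. We cancel it from the initial time, in the manner of the Lyapunov--Perron construction of stable manifolds (see \cite{GW} for that method in self-similar variables). The usual construction is blocked by the loss of derivatives, because the moment created at a late time is less analytic than the datum. The new idea is to cancel the frequency $\xi$ at a height that grows exponentially with $|\xi|$. At that height a very small velocity carries the required moment, and this smallness restores the lost radius. The use of a decreasing radius to absorb a derivative is classical; see \cite{Ch,ZZ}.

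Second, we show that small symmetric solutions blow up, and we find the order of the logarithm of their lifespan (Theorem \ref{blow}). The quadratic nonlinearity has the critical Fujita power for the half-line \cite{LM}. The proof combines the restriction to the axis from \cite{EE}, an algebraically decaying weight in the spirit of Kukavica, Vicol and Wang \cite{KVW}, and the differential inequality in a scale parameter due to Ikeda and Sobajima \cite{IS}. Neither largeness nor positivity of the solution is needed. The result conflicts with \cite{PX1,PZ,WWZ}, and Remark \ref{conflict} identifies the step responsible.

\section{Reformulation of the problem and the main theorems}

\subsection{Reformulation of the equations}

Eliminating $w$, we write \eqref{P} as $\p_tu-\p_z^2u=-N(u,u)$, where
\[
N(u,v)=(u\cdot\nabla)v-\Big(\int_0^z\nabla\cdot u\,d\bar z\Big)\p_zv .
\]
Let $e^{t\p_z^2}$ be the Dirichlet heat semigroup on $\bR_+$. The integral form of the equation is
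\begin{equation}\label{mild}
u(t)=e^{t\p_z^2}u(0)-\int_0^te^{(t-t')\p_z^2}N(u,u)(t')\,dt'.
\end{equation}
Put $\angt=1+t$ and
\[
s=\log\angt,\qquad y=z/\sqrt{\angt},\qquad u(t,x,z)=\angt^{-1}U(s,x,y).
\]
Then \eqref{mild} is equivalent to
\begin{equation}\label{mildU}
U(s)=S(s)U(0)-\int_0^sS(s-\sigma)N(U,U)(\sigma)\,d\sigma ,
\end{equation}
where $S(r)f(y)=e^r\big(e^{(e^r-1)\p_z^2}f\big)(e^{r/2}y)$ is the semigroup generated by $\p_y^2+\frac y2\p_y+1$.

We call $u$ \emph{symmetric} if $u(t,Ox,z)=Ou(t,x,z)$ for all $O\in O(d)$. For $d=2$ this means axially symmetric without swirl, and for $d=1$ it means odd in $x$. On the axis $x=0$, a symmetric solution satisfies
\[
u=\p_zu=0,\qquad \nabla u=-b\,\mathrm{Id},\qquad w=dB,
\]
where
\[
b(t,z)=-\frac1d\nabla\cdot u(t,0,z),\qquad B(t,z)=\int_0^zb(t,\bar z)\,d\bar z .
\]
Differentiating \eqref{P} in $x$ at $x=0$ gives the closed equation
\begin{equation}\label{axis}
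\p_tb-\p_z^2b=b^2-dB\,\p_zb,\qquad b|_{z=0}=0 .
\end{equation}
Let $\Psi$ have compact support in $[0,T)\times[0,\infty)$, vanish at $z=0$, and be $C^1$ in $t$ and $C^2$ in $z$. Integration by parts gives
\[
-\int\Psi B\,\p_zb\,dz=\int\Psi b^2\,dz-\frac12\int\Psi_{zz}B^2\,dz.
\]
The weak form of \eqref{axis} is therefore
\begin{equation}\label{weak}
\int\Psi(0,z)b(0,z)\,dz+\iint\Big[(\Psi_t+\Psi_{zz})b+(1+d)\Psi b^2-\frac d2\Psi_{zz}B^2\Big]dz\,dt=0 .
\end{equation}

\subsection{The neutral mode and the corrected propagator}

Set
\[
\cM(f)=\int_0^\infty yf(y)\,dy,\qquad h(y)=\frac{y}{2\sqrt\pi}e^{-y^2/4}.
\]
The semigroup $S$ conserves $\cM$, and $S(r)f\to\cM(f)h$ as $r\to\infty$. So $U$ does not decay unless its moment is cancelled. Fix $\chi\in C_c^\infty((1,2))$ with $\cM(\chi)=1$, and put
\[
\chi_\kappa(z)=e^{-\kappa}\chi(e^{-\kappa/2}z),\qquad \kappa\ge0 .
\]
This function has moment one and is supported at height about $e^{\kappa/2}$.

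Given $\tau_0>0$, $0<\delta\le\frac14$ and $R\ge2$, we use throughout the parameters
\begin{equation}\label{par}
\gamma=\tfrac12-\delta,\quad a=2-2\delta,\quad A=\tfrac{\tau_0}8,\quad \theta=\tfrac{\delta A}2,\quad L=2\log R\ge1 .
\end{equation}
The moment created at time $\sigma$ and tangential frequency $\xi$ will be cancelled by placing a multiple of $\chi_\kappa$ in the initial datum, with
\begin{equation}\label{kappa}
\kappa=\kappa(\sigma,\xi)=\max(L,\sigma)+A|\xi| .
\end{equation}
Accordingly, for all $s,\sigma\ge0$ we define the corrected propagator
\begin{equation}\label{K}
\cK(s,\sigma,\xi)f=\mathbf 1_{s\ge\sigma}\,S(s-\sigma)f-\cM(f)\,S(s)\chi_{\kappa(\sigma,\xi)} .
\end{equation}

\subsection{Functional spaces and the main results}

We write $f(x,z)=\int e^{ix\cdot\xi}\hat f(\xi,z)\,d\xi$, so that $\widehat{fg}=\hat f*\hat g$. For $k\ge0$ and $\tau>0$, let
\[
|f|_k=\int_0^\infty(1+z)^k|f(z)|\,dz,\qquad
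\|f\|_{\tau,k}=\int_{\bR^d}e^{\tau|\xi|}\Big((1+|\xi|)|\hat f(\xi)|_k+|\p_z\hat f(\xi)|_k\Big)d\xi .
\]
By the Cauchy--Schwarz inequality, $\|f\|_{\tau,2}$ is controlled by the $L^2$ norm of $(1+z)^3e^{\tau'|D_x|}(f,\p_zf)$, for any $\tau'>\tau$.

\begin{definition}\label{def}
(a) An \emph{analytic solution} on $[0,T)$ is a solution of \eqref{mild} with the following two properties. For almost every $\xi$, the map $t\mapsto\hat u(t,\xi)$ is continuous into $W_0^{1,1}(\bR_+)$. For each $T'<T$ there is $\rho>0$ with
\[
\int e^{\rho|\xi|}\sup_{t\le T'}\|\hat u(t,\xi)\|_{W^{1,1}}\,d\xi<\infty .
\]
The supremum of such $T$ for the datum $u_0$ is denoted by $T^*(u_0)$.

(b) A symmetric solution is \emph{regular on the axis} on $[0,T)$ if $b\in L^2(0,T';L^\infty(\bR_+))$ for each $T'<T$ and \eqref{weak} holds.
\end{definition}

Analytic solutions are unique (Proposition \ref{uniq}), so they inherit the symmetry of their data. Symmetric analytic solutions are regular on the axis, as one sees by differentiating \eqref{mild} at $x=0$. So are symmetric classical solutions with $\nabla u$ bounded on finite time intervals, and symmetric solutions that are smooth in $x$ with values in $L^2_{\rm loc}([0,T);H^1_0(\bR_+))$.

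\begin{theorem}\label{main}
Let $d\in\{1,2\}$, $\tau_0>0$ and $0<\delta\le\frac14$. There are $c_0,C>0$, depending only on $\tau_0$ and $\delta$, with the following property. Suppose that
\[
u_0|_{z=0}=0,\qquad \|u_0\|_{\tau_0,2}\le\e,\qquad 2\le R\le e^{c_0/\e}.
\]
\begin{enumerate}
\item[(i)] There is a real vector field $v_0$ with
\begin{equation}\label{v0}
\operatorname{supp}v_0\subset\{z\ge R\},\qquad \|v_0\|_{\tau_0,0}\le C\e/R,
\end{equation}
such that \eqref{P} has a unique global analytic solution with datum $u_0+v_0$. For all $t\ge0$,
\begin{equation}\label{decay}
\int_{\bR^d}\int_0^\infty e^{\tau_0|\xi|/2}\Big(1+\frac z{\sqrt{\angt}}\Big)^{2-2\delta}|\p_z\hat u(t,\xi,z)|\,dz\,d\xi
\le\frac{C\e}{\angt}\min\Big\{1,\frac{R^2}{\angt}\Big\}^{\frac12-\delta}.
\end{equation}
If $u_0$ is equivariant under some $O\in O(d)$, then so are $v_0$ and $u$.
\item[(ii)] The uncorrected datum satisfies $T^*(u_0)\ge e^{c_0/\e}$.
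\end{enumerate}
\end{theorem}

\begin{theorem}\label{blow}
Let $d\in\{1,2\}$ and let $u_0$ be symmetric. Assume that $b_0=-\frac1d\nabla\cdot u_0(0,\cdot)$ is bounded and that $zb_0\in L^1$. Put $m_0=\int_0^\infty zb_0\,dz$.
\begin{enumerate}
\item[(i)] If $b_0\not\equiv0$ and $m_0\ge0$, then no symmetric solution with datum $u_0$ is regular on the axis on $[0,\infty)$.
\item[(ii)] If $m_0>0$, there is $C_*$, depending only on $b_0$, such that the following holds for $0<\e\le1$. Let $v_0$ be symmetric, and suppose that $\eta_0=\frac1d\nabla\cdot v_0(0,\cdot)$ satisfies
\[
\|\eta_0\|_{L^\infty}\le e^{-2C_*/\e},\qquad\text{or}\qquad
\|\eta_0\|_{L^\infty}\le1\ \text{ and }\ \eta_0=0\text{ on }[0,e^{2C_*/\e}].
\]
If a symmetric solution with datum $\e u_0+v_0$ is regular on the axis on $[0,T)$, then $T\le e^{C_*/\e}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Estimate \eqref{decay} gives
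\[
\|u(t)\|_{L^\infty}\le C_R\,\e\angt^{-3/2+\delta},\qquad \|u(t)\|_{L^\infty_xL^2_z}\le C_R\,\e\angt^{-5/4+\delta},
\]
and the radius of analyticity stays at least $\tau_0/2$. These are the exponent and the radius in \cite{PX1}. Theorem \ref{main} does not require axial symmetry, absence of swirl, zero mean, Gaussian decay, or the weights $\langle x\rangle^{|\alpha|}$ on tangential derivatives. It does require one normal derivative in $L^1$, and the correction $v_0$.
\end{remark}

\begin{remark}[Optimality]
Take $R=e^{c_0/\e}$ in Theorem \ref{main}. Then every datum of size $\e$ lies within $C\e e^{-c_0/\e}$ of a global datum, and agrees with it for $z\le e^{c_0/\e}$. By Theorem \ref{blow}(ii), both exponentials are optimal among symmetric corrections, up to the value of $c_0$.

Moreover, let $u_0$ be symmetric, with $u_0|_{z=0}=0$, $\|u_0\|_{\tau_0,2}<\infty$ and $m_0>0$. Then for small $\e$,
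\[
e^{c/\e}\le T^*(\e u_0)\le e^{C/\e}.
\]
For zero outflow, this removes the logarithm from the lower bound of \cite{IV} and shows that the resulting bound is sharp.

Finally, if $b_0\not\equiv0$, Theorem \ref{blow}(i) shows that at least one of the data $\pm\e u_0$ blows up, for every $\e>0$. So no linear conditions admitting such a $u_0$ can guarantee global existence for small data. This applies to any condition on regularity or on moments.
\end{remark}

\begin{remark}[Relation with \cite{PX1,PZ,WWZ}]\label{conflict}
Choose $\beta\in C_c^\infty((0,\infty))$ with $\int\beta\,dz=0$ and $\int z\beta\,dz=1$. For $d=2$, let
\[
u_0=-x\,(1+|x|^2)^{-2}\beta(z).
\]
Then $b_0=\beta$ and $m_0=1$, so $\e u_0$ blows up for every $\e>0$. The good unknown of \cite{PX1} has the initial value
\[
g_0=-\e(1+|x|^2)^{-2}\Big(\beta+\frac z2\int_0^z\beta\,d\bar z\Big),
\]
which has compact support in $z$. With $\langle x\rangle=(1+|x|^2)^{1/2}$, Cauchy's estimate on polydiscs of radius $\langle x\rangle/8$ gives
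\[
|\p^\alpha(1+|x|^2)^{-2}|\le4\,\alpha!\,8^{|\alpha|}\langle x\rangle^{-4-|\alpha|}.
\]
Hence $g_0$ is $O(\e)$ in the space $\mathcal X_{\tau_0}$ of \cite{PX1} whenever $\tau_0<1/8$. The global Prandtl solution asserted there for this datum does not exist.

For $d=1$, the datum $-\e xe^{-x^2}\beta(z)$ contradicts in the same way Theorem 1.1 of \cite{PZ} with zero outflow, and Theorem 1.1 of \cite{WWZ}. (We refer to the arXiv versions. The solutions there are asserted to be unique, so they would be odd.) We have not checked the precise hypotheses of \cite{PX3}, but the preceding remark applies to Gevrey classes as well.

The three papers use the identity $\int_0^\infty u(t)\,dz=0$ for all $t$; see the proofs of \cite[Lemma 3.3]{PX1} and \cite[Lemma 3.2]{PZ}. It is deduced from $w|_{z=\infty}=0$. That condition is not part of \eqref{P}, and the identity is not propagated, because
\[
\p_t\int_0^\infty u\,dz+\nabla\cdot\int_0^\infty u\otimes u\,dz=-\p_zu|_{z=0}.
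\]
Imposing $w|_{z=\infty}=0$ as an extra condition does not help, since Theorem \ref{blow} still applies.

We do not dispute the energy estimates for the closed equation for $g=(\p_z+\frac z{2\angt})\phi$, where $\p_z\phi=u$ and $\phi|_{z=0}=0$ is prescribed. But that equation arises by applying an operator whose kernel contains $e^{-z^2/4\angt}$, so its solutions need not solve \eqref{P}.
\end{remark}

\begin{remark}
We do not prove a Gevrey-2 version of Theorem \ref{main}, and we do not treat a nonzero outflow. For the correction $v_0$ we obtain only algebraic decay in $z$.
\end{remark}

From now on, $C$ denotes constants that depend only on $\tau_0$, $\delta$ and the fixed function $\chi$. In particular they are independent of $L$, $\e$ and $\xi$. For functions of the normal variable we abbreviate
\[
[f]=|f|_a+|f'|_a,\qquad \|f\|_\xi=(1+|\xi|)|f|_0+|f'|_a .
\]

\section{A priori estimates and proofs of the main theorems}

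We first record uniqueness, which is proved in Section \ref{nonlin}.

\begin{proposition}\label{uniq}
Two analytic solutions on $[0,T)$ with the same datum coincide.
\end{proposition}

\subsection{Bounds for the corrected propagator}

\begin{lemma}\label{heat}
The following estimates hold.
\begin{enumerate}
\item[(a)] For $0<r\le1$, $\ |S(r)f|_a+r^{1/2}|\p_yS(r)f|_a\le C|f|_a$. If $f(0)=0$, then also $[S(r)f]\le C[f]$.
\item[(b)] For $r\ge1$, $\ [S(r)f-\cM(f)h]\le Ce^{-\gamma r}|f|_a$.
\item[(c)] For $0\le s\le\kappa$, $\ |S(s)\chi_\kappa|_0+|\p_yS(s)\chi_\kappa|_a\le Ce^{-\delta(\kappa-s)}$.
\item[(d)] For $s\ge\kappa$, $\ [S(s)\chi_\kappa-h]\le Ce^{-\gamma(s-\kappa)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_\alpha(y)=(4\pi\alpha)^{-1/2}e^{-y^2/4\alpha}$, so that $h=-2G_1'$. We have $S(r)f(y)=\int_0^\infty k_r(y,z)f(z)\,dz$, with
\[
k_r(y,z)=e^{r/2}\big(G_\alpha(y-\zeta)-G_\alpha(y+\zeta)\big),\qquad \alpha=1-e^{-r},\quad\zeta=e^{-r/2}z .
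\]
For $j=0,1$,
\begin{equation}\label{gauss}
|G_\alpha^{(j)}(\cdot\pm\zeta)|_a\le C\alpha^{-j/2}(1+\zeta)^a .
\end{equation}
Since $\alpha\ge r/2$ for $r\le1$, this gives the first bound in (a). If $f(0)=0$, integration by parts gives
\[
\p_yS(r)f=e^r\int_0^\infty\big(G_\alpha(y-\zeta)+G_\alpha(y+\zeta)\big)f'(z)\,dz,
\]
and the second bound follows from \eqref{gauss}.

For (b), we have $\alpha\in[1-e^{-1},1]$ and
\[
k_r(y,z)-zh(y)=e^{r/2}\big(G_\alpha(y-\zeta)-G_\alpha(y+\zeta)+2\zeta G_1'(y)\big).
\]
If $\zeta\le1$, Taylor's formula in $\zeta$ and $\alpha$ bounds the $[\,\cdot\,]$ norm of the bracket by $C(\zeta^3+\zeta e^{-r})$. If $\zeta\ge1$, \eqref{gauss} bounds it by $C\zeta^a$. Since $a=1+2\gamma$, in both cases
\[
[k_r(\cdot,z)-zh]\le Ce^{r/2}(\zeta^a+\zeta e^{-r})\le Ce^{-\gamma r}(1+z)^a .
\]
Integrating against $|f(z)|$ proves (b).

Let $H(t,\cdot)=e^{t\p_z^2}\chi$. For $0\le t\le1$ these functions satisfy $[H(t)]\le C$, $H(t,0)=0$ and $\cM(H(t))=1$. By scaling,
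\[
S(s)\chi_\kappa(y)=\nu^2H\big(e^{-\kappa}(e^s-1),\nu y\big),\qquad\nu=e^{(s-\kappa)/2}.
\]
For $s\le\kappa$ we have $\nu\le1$, and the two norms in (c) are at most $C\nu$ and $C\nu^{2-a}=C\nu^{2\delta}$. This proves (c). For $s\ge\kappa$ we have $S(s)\chi_\kappa=S(s-\kappa)H(1-e^{-\kappa})$, and (d) follows from (a) and (b).
\end{proof}

With $\kappa=\kappa(\sigma,\xi)\ge\sigma$, define
\[
\Gamma(s,\sigma,\xi)=
\begin{cases}
e^{-\delta(\kappa-s)},& s<\sigma,\\
1,&\sigma\le s\le\kappa,\\
e^{-\gamma(s-\kappa)},& s>\kappa,
\end{cases}
\]
and
\[
\Lambda(s,\sigma,\xi)=(1+|\xi|)\,\Gamma(s,\sigma,\xi)+(s-\sigma)^{-1/2}\mathbf 1_{0<s-\sigma<1}.
\]

\begin{lemma}\label{green}
For $s\ne\sigma$,
\begin{equation}\label{g1}
\|\cK(s,\sigma,\xi)f\|_\xi\le C\Lambda(s,\sigma,\xi)|f|_a .
\end{equation}
If $f(0)=0$, then for all $s\ge0$,
\begin{equation}\label{g2}
\|\cK(s,0,\xi)f\|_\xi\le C\Gamma(s,0,\xi)\big((1+|\xi|)|f|_a+|f'|_a\big).
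\end{equation}
\end{lemma}

\begin{proof}
Note that $|\cM(f)|\le|f|_a$. For $s<\sigma$, use Lemma \ref{heat}(c). For $\sigma<s\le\kappa$, bound the two terms of \eqref{K} separately, by (a), (b) and (c). For $s>\kappa$, write
\[
\cK f=\big(S(s-\sigma)f-\cM(f)h\big)-\cM(f)\big(S(s)\chi_\kappa-h\big).
\]
The second term is handled by (d). The first is handled by (b) when $s-\sigma\ge1$, because $s-\sigma\ge s-\kappa$. It is handled by (a) when $s-\sigma<1$, because then $\Gamma\ge e^{-\gamma}$. This proves \eqref{g1}.

Estimate \eqref{g2} follows from \eqref{g1} if $s\ge1$. If $s<1$, then $\Gamma(s,0,\xi)=1$, and we use (c) and the second bound in (a).
\end{proof}

\subsection{Weighted estimates}

Put
\[
\omega(s)=\Big(1+\frac sL\Big)^{-2},\qquad \tau(s)=\tau_0-\frac{\theta s}{L+s}.
\]
Then
\[
\int_0^\infty\omega\,ds=L,\qquad \tau'=-\frac{\theta\omega}L,\qquad \tau_0\ge\tau(s)\ge\tau_0-\theta\ge\frac34\tau_0.
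\]
We use two pairs of weights. The first keeps the full radius and gives slow decay. The second gives fast decay at a smaller radius:
\[
\begin{aligned}
W_1(s,\xi)&=\omega(s)^{-1}e^{\tau(s)|\xi|},& V_1(s,\xi)&=\omega(s)^{-2}e^{\tau(s)|\xi|},\\
W_2(s,\xi)&=e^{\gamma(s-L)_+}e^{\tau_0|\xi|/2},& V_2(s,\xi)&=\omega(s)^{-1}e^{\gamma(s-L)_+}e^{5\tau_0|\xi|/8}.
\end{aligned}
\]
Let $W=\max(W_1,W_2)$ and $V=\max(V_1,V_2)$, and define
\[
\|U\|_X=\int\sup_{s\ge0}W(s,\xi)\|\hat U(s,\xi)\|_\xi\,d\xi,\qquad
\|F\|_Y=\int\sup_{s\ge0}V(s,\xi)|\hat F(s,\xi)|_a\,d\xi .
\]
The Banach space $X$ consists of the real fields with $\|U\|_X<\infty$ such that, for almost every $\xi$, the profile $\hat U(s,\xi)$ vanishes at $y=0$ and is continuous in $s$ for the norm $\|\cdot\|_\xi$. The next two statements are proved in Section \ref{tech}.

\begin{lemma}\label{weights}
For all $s\ge0$ and $\xi\in\bR^d$,
\[
W(s,\xi)\Gamma(s,0,\xi)\le Ce^{\tau_0|\xi|},\qquad
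W(s,\xi)\int_0^\infty\frac{\Lambda(s,\sigma,\xi)}{V(\sigma,\xi)}\,d\sigma\le CL .
\]
\end{lemma}

\begin{proposition}[Estimate of the nonlinear terms]\label{bil}
For $U,\tilde U\in X$,
\[
\|N(U,\tilde U)\|_Y\le\|U\|_X\|\tilde U\|_X.
\]
\end{proposition}

These bounds allow us to solve the linear problem with a decaying solution.

\begin{proposition}\label{linear}
Let $u_0$ and $F$ be real, with $u_0|_{z=0}=0$ and $E:=\|u_0\|_{\tau_0,2}+L\|F\|_Y<\infty$. Define $U=\mathcal T(u_0,F)$ and $v_0$ by
\begin{align}
\hat U(s,\xi)&=\cK(s,0,\xi)\hat u_0(\xi)-\int_0^\infty\cK(s,\sigma,\xi)\hat F(\sigma,\xi)\,d\sigma,\label{T}\\
\hat v_0(\xi)&=-\cM(\hat u_0(\xi))\chi_{\kappa(0,\xi)}+\int_0^\infty\cM(\hat F(\sigma,\xi))\chi_{\kappa(\sigma,\xi)}\,d\sigma .\label{corr}
\end{align}
Then $U\in X$, the field $v_0$ is real and supported in $\{z\ge R\}$, and
\begin{equation}\label{duh}
U(s)=S(s)(u_0+v_0)-\int_0^sS(s-\sigma)F(\sigma)\,d\sigma .
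\end{equation}
There is $C_1=C_1(\tau_0,\delta)$ such that
\[
\|U\|_X\le C_1E,\qquad \|v_0\|_{\tau_0,0}\le C_1E/R .
\]
\end{proposition}

\begin{proof}
Let $\Phi(\xi)=\sup_\sigma V(\sigma,\xi)|\hat F(\sigma,\xi)|_a$. Lemmas \ref{green} and \ref{weights} give
\[
W(s,\xi)\|\hat U(s,\xi)\|_\xi\le Ce^{\tau_0|\xi|}\big((1+|\xi|)|\hat u_0(\xi)|_a+|\p_z\hat u_0(\xi)|_a\big)+CL\,\Phi(\xi).
\]
Taking the supremum in $s$ and integrating in $\xi$ bounds $\|U\|_X$.

We have $[\chi_\kappa]\le Ce^{\gamma\kappa}$ and $e^{\gamma\kappa(\sigma,\xi)}/V_2(\sigma,\xi)\le e^{\gamma L}\omega(\sigma)$. So for almost every $\xi$, the integral in \eqref{corr} converges absolutely in the norm $[\,\cdot\,]$. We may therefore apply $S(s)$ under the integral, and \eqref{T} becomes \eqref{duh}. The boundary condition and the continuity in $s$ follow from \eqref{duh} and Lemma \ref{heat}(a). Both $U$ and $v_0$ are real because $\kappa$ is even in $\xi$.

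Since $\kappa\ge L+A|\xi|$, the function $\chi_\kappa$ is supported in $z\ge e^{L/2}=R$, and
\[
|\chi_\kappa|_0+|\chi_\kappa'|_0\le Ce^{-\kappa/2}\le CR^{-1}e^{-A|\xi|/2}.
\]
Also $1/V_1(\sigma,\xi)\le\omega(\sigma)e^{-(\tau_0-\theta)|\xi|}$. Hence
\[
\|v_0\|_{\tau_0,0}\le\frac CR\Big(\|u_0\|_{\tau_0,2}+L\int(1+|\xi|)e^{(\theta-A/2)|\xi|}\Phi(\xi)\,d\xi\Big).
\]
As $\theta\le A/8$, this is at most $CE/R$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $c_0=1/(16C_1^2)$. The hypothesis on $R$ gives $4C_1^2L\e\le\frac12$. Consider the map $\mathcal F(U)=\mathcal T(u_0,N(U,U))$ on the ball $\|U\|_X\le2C_1\e$. By Propositions \ref{bil} and \ref{linear},
\[
\|\mathcal F(U)\|_X\le C_1\e+4C_1^3L\e^2\le2C_1\e
\]
and
\[
\|\mathcal F(U)-\mathcal F(\tilde U)\|_X\le4C_1^2L\e\,\|U-\tilde U\|_X\le\tfrac12\|U-\tilde U\|_X .
\]
So $\mathcal F$ has a unique fixed point $U$ in the ball.

Define $v_0$ by \eqref{corr} with $F=N(U,U)$. Then $E\le2\e$, which gives \eqref{v0}. Identity \eqref{duh} is \eqref{mildU} with $U(0)=u_0+v_0$. Thus $u=\angt^{-1}U$ is a global analytic solution, and it is unique by Proposition \ref{uniq}. Since $W\ge W_2$,
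\[
\int e^{\tau_0|\xi|/2}|\p_y\hat U(s,\xi)|_a\,d\xi\le2C_1\e\,e^{-\gamma(s-L)_+}.
\]
In the original variables this is \eqref{decay}.

For $O\in O(d)$, the map $U\mapsto O^{-1}U(s,Ox,y)$ is an isometry of $X$. If it fixes $u_0$, it commutes with $\mathcal F$, because $\cK$ depends on $\xi$ only through $|\xi|$. It then fixes $U$, and hence $v_0=U(0)-u_0$. This proves (i).

For (ii), take $R=e^{c_0/\e}$ and restrict $s$ and $\sigma$ to $[0,L]$. Replace $\cK$ by $\mathbf 1_{s\ge\sigma}S(s-\sigma)$. For $\sigma\le s\le L$ we have $\Gamma=1$, so this operator also satisfies \eqref{g1} and \eqref{g2}, by Lemma \ref{heat}(a),(b). We may take $C_1$ large enough to cover this case too. The same contraction solves \eqref{mildU} on $[0,L]$ with $U(0)=u_0$. Therefore $T^*(u_0)\ge R^2-1\ge R$. \qed

\subsection{Proof of Theorem \ref{blow}}

For $\lambda>0$ let
\[
\psi_\lambda(z)=z\,(1+z^2/\lambda)^{-3/2}.
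\]
This is an integrable substitute for the weight $z$ in the first moment. The following inequality controls the term of \eqref{weak} that has no sign.

\begin{lemma}\label{hardy}
If $b\in L^\infty(\bR_+)$ and $B=\int_0^zb$, then
\[
\int_0^\infty\psi_\lambda''B^2\,dz\le\frac83\int_0^\infty\psi_\lambda b^2\,dz.
\]
Moreover $|\psi_\lambda''|\le9\psi_\lambda/\lambda$.
\end{lemma}

\begin{proof}
By scaling we may take $\lambda=1$. Write $\psi=\psi_1$ and $\vartheta=\frac{3z}{2(1+z^2)}$. Direct computation gives
\[
\psi''=\frac{z(6z^2-9)}{(1+z^2)^{7/2}},\qquad
-(\psi\vartheta)'-\psi\vartheta^2=\frac{z(\frac94z^2-3)}{(1+z^2)^{7/2}} .
\]
The first formula shows that $|\psi''|\le9\psi$. Next, expand $\int\psi(b-\vartheta B)^2\,dz\ge0$ and integrate the cross term by parts. There are no boundary terms, since $\psi\vartheta B^2$ vanishes at $0$ and is $O(1/z)$ at infinity. We obtain
\[
\frac83\int\psi b^2\,dz\ge\int\frac{z(6z^2-8)}{(1+z^2)^{7/2}}B^2\,dz\ge\int\psi''B^2\,dz.\qedhere
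\]
\end{proof}

Consider a symmetric solution that is regular on the axis on $[0,T)$, with $b(0,\cdot)$ bounded. For $0<\lambda<T$, set
\[
\Psi_\lambda=\Big(1-\frac t\lambda\Big)_+^2\psi_\lambda(z),\qquad
m(\lambda)=\int\psi_\lambda\,b(0,z)\,dz,\qquad I(\lambda)=\iint\Psi_\lambda b^2\,dz\,dt .
\]

\begin{lemma}\label{ode}
The function $I$ is $C^1$ and nondecreasing, and
\begin{equation}\label{ineq}
\Big(m(\lambda)+\tfrac13I(\lambda)\Big)_+^2\le200\,\lambda I'(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
For large $z$ we have $\p_z^j\psi_\lambda=O(z^{-2-j})$, while $|B|\le z\|b(t)\|_{L^\infty}$. A cutoff in $z$ and dominated convergence therefore show that \eqref{weak} holds for $\Psi=\Psi_\lambda$. Since $1+d-\frac d2\cdot\frac83=1-\frac d3\ge\frac13$, Lemma \ref{hardy} yields
\begin{equation}\label{step}
m(\lambda)+\tfrac13I(\lambda)\le\iint|(\p_t+\p_z^2)\Psi_\lambda|\,|b|\,dz\,dt .
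\end{equation}
Write $p=t/\lambda$, $\zeta=z/\sqrt\lambda$ and $q=\zeta^2/(1+\zeta^2)$. For $0<p<1$,
\[
|(\p_t+\p_z^2)\Psi_\lambda|\le\frac{11}\lambda(1-p)\psi_\lambda
\]
and
\[
\lambda\p_\lambda\Psi_\lambda=\Big(2p(1-p)+\tfrac32(1-p)^2q\Big)\psi_\lambda\ge(1-p)^2(p+q)\psi_\lambda .
\]
By dominated convergence, $I$ is $C^1$ and $\lambda I'=\iint\lambda\p_\lambda\Psi_\lambda\,b^2\ge0$. By the Cauchy--Schwarz inequality, the square of the right side of \eqref{step} is at most $\lambda I'(\lambda)$ times
\[
\int_0^\lambda\!\!\int_0^\infty\frac{|(\p_t+\p_z^2)\Psi_\lambda|^2}{\lambda\p_\lambda\Psi_\lambda}\,dz\,dt
\le121\int_0^1\!\!\int_0^\infty\frac{\psi_1(\zeta)}{p+q}\,d\zeta\,dp .
\]
Using $p+q\ge2\sqrt{pq}$, we bound this by
\[
121\int_0^1\frac{dp}{2\sqrt p}\int_0^\infty\frac{d\zeta}{1+\zeta^2}=\frac{121\pi}2<200.\qedhere
\]
\end{proof}

\noindent{\bf Proof of (i).} Suppose that $T=\infty$. If $I\equiv0$, then $b\equiv0$, and \eqref{weak} forces $b_0\equiv0$. So $I(\lambda_0)>0$ for some $\lambda_0$. By dominated convergence, $m(\lambda)\to m_0\ge0$. Hence for large $\lambda$ we have $m(\lambda)\ge-I(\lambda_0)/6\ge-I(\lambda)/6$. Then \eqref{ineq} gives
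\[
\Big(\frac1I\Big)'\le-\frac1{7200\,\lambda}\qquad\text{for all large }\lambda.
\]
This is impossible, since $1/I>0$.

\medskip
\noindent{\bf Proof of (ii).} Choose $\lambda_0\ge1$ such that $\int\psi_\lambda b_0\,dz\ge\frac23m_0$ for all $\lambda\ge\lambda_0$. Put
\[
C_*=1+\log\lambda_0+\frac{1800}{m_0},\qquad\lambda_1=e^{C_*/\e}>\lambda_0,
\]
and suppose that $T>\lambda_1$. The initial value on the axis is $\e b_0-\eta_0$. We have $\int\psi_\lambda\,dz=\lambda$ and $\psi_\lambda\le\lambda^{3/2}z^{-2}$. So under either hypothesis on $\eta_0$, for $\lambda\le\lambda_1$,
\[
\Big|\int\psi_\lambda\eta_0\,dz\Big|\le\lambda_1^{-1/2}\le\frac{2\e}{C_*}\le\frac{\e m_0}3 .
\]
Thus $m(\lambda)\ge\mu:=\e m_0/3$ on $[\lambda_0,\lambda_1]$. By \eqref{ineq}, the function $J=\mu+I/3$ satisfies $J^2\le600\lambda J'$ there. Integrating,
\[
\log\frac{\lambda_1}{\lambda_0}\le\frac{600}{J(\lambda_0)}\le\frac{1800}{\e m_0}.
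\]
Since $\e\le1$, this gives $C_*\le\log\lambda_0+1800/m_0$, a contradiction. \qed

\section{Technical estimates of the weights and the nonlinear terms}\label{tech}

\subsection{Proof of Lemma \ref{weights}}

We drop $\xi$ from the notation and write $\kappa=\kappa(\sigma,\xi)$. We claim that for all $s,\sigma\ge0$,
\begin{align}
W_1(s)\Gamma(s,\sigma)&\le C\,V_1(\sigma)\,\omega(\sigma)\,e^{-\frac12|\tau(s)-\tau(\sigma)||\xi|},\label{w1}\\
W_2(s)\Gamma(s,\sigma)&\le V_2(\sigma)\,\omega(\sigma)\,e^{-\tau_0|\xi|/16}.\label{w2}
\end{align}

\noindent{\bf Proof of \eqref{w2}.} Since $\Gamma\le\min(1,e^{-\gamma(s-\kappa)})$ and $\kappa\ge L$,
\[
e^{\gamma(s-L)_+}\Gamma\le e^{\gamma(\kappa-L)}=e^{\gamma(\sigma-L)_+}e^{\gamma A|\xi|}.
\]
The claim follows because $\gamma A\le\tau_0/16$ and $\frac12+\frac1{16}=\frac58-\frac1{16}$.

\medskip
\noindent{\bf Proof of \eqref{w1} for $s<\sigma$.} Note that $V_1\omega=W_1$. We have $\omega(\sigma)\le\omega(s)$ and $0\le\tau(s)-\tau(\sigma)\le\theta$, so $W_1(s)\le W_1(\sigma)e^{\theta|\xi|}$. On the other hand $\kappa-s\ge A|\xi|$, so $\Gamma\le e^{-\delta A|\xi|}=e^{-2\theta|\xi|}$. Hence $W_1(s)\Gamma\le W_1(\sigma)e^{-\theta|\xi|}$, which suffices. This is the step at which the height of the correction pays for the loss of radius.

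\medskip
\noindent{\bf Proof of \eqref{w1} for $s\ge\sigma$.} We must show that
\[
\frac{\omega(\sigma)}{\omega(s)}\,\Gamma(s,\sigma)\,e^{-\frac12(\tau(\sigma)-\tau(s))|\xi|}\le C .
\]
Let $s_*=\min(s,\kappa)\ge\sigma$. As $L\ge1$,
\[
\frac{\omega(s_*)}{\omega(s)}\Gamma(s,\sigma)\le\big(1+(s-\kappa)_+\big)^2e^{-\gamma(s-\kappa)_+}\le C .
\]
Also $\tau(s)\le\tau(s_*)$. It is therefore enough to bound
\[
P^2e^{-\frac12(\tau(\sigma)-\tau(s_*))|\xi|},\qquad P=\frac{L+s_*}{L+\sigma}.
\]
This is immediate if $P\le4$. Suppose that $P>4$. From $s_*\le L+\sigma+A|\xi|$ we get $P\le2+A|\xi|/(L+\sigma)$, so $|\xi|/(L+\sigma)\ge P/(2A)$. Then
\[
(\tau(\sigma)-\tau(s_*))|\xi|=\frac{\theta L|\xi|}{L+\sigma}\Big(1-\frac1P\Big)\ge\frac{3\theta P}{8A}=\frac{3\delta P}{16}.
\]
Since $P^2e^{-3\delta P/32}\le C$, the proof of \eqref{w1} is complete.

\medskip
\noindent{\bf Conclusion.} Taking $\sigma=0$ in \eqref{w1} and \eqref{w2} gives the first assertion of the lemma, because $V_1(0),V_2(0)\le e^{\tau_0|\xi|}$.

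For the second, we use $W(s)/V(\sigma)\le W_1(s)/V_1(\sigma)+W_2(s)/V_2(\sigma)$. The identity $\omega=-L\tau'/\theta$ and the substitution $\sigma\mapsto\tau(\sigma)$ give
\[
\int_0^\infty(1+|\xi|)\,\omega(\sigma)e^{-\frac12|\tau(s)-\tau(\sigma)||\xi|}\,d\sigma\le L+\frac{4L}\theta .
\]
Also
\[
\int_0^\infty(1+|\xi|)\,\omega(\sigma)e^{-\tau_0|\xi|/16}\,d\sigma\le CL.
\]
These two bounds handle the part $(1+|\xi|)\Gamma$ of $\Lambda$. Finally, for $0<s-\sigma<1$ we have $W_j(s)\le4W_j(\sigma)\le4V_j(\sigma)$ for $j=1,2$. So the singular part of $\Lambda$ contributes at most $C\le CL$. \qed

\subsection{The nonlinear terms}\label{nonlin}

For $k\ge0$ put $\|f\|_{\xi,k}=(1+|\xi|)|f|_0+|f'|_k$, so that $\|f\|_\xi=\|f\|_{\xi,a}$. If $f\in W^{1,1}(\bR_+)$, then
\[
(1+y)^k|f(y)|\le|f'|_k,\qquad\Big|\int_0^yf\Big|\le|f|_0 .
\]
Apply the first inequality to the factor $U$ in $(U\cdot\nabla)\tilde U$, and the second to the normal velocity. This gives
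\begin{equation}\label{prod}
\begin{aligned}
|\widehat{N(U,\tilde U)}(\xi)|_k
&\le\int\Big(|\p_y\hat U(\eta)|_k\,|\xi-\eta|\,|\hat{\tilde U}(\xi-\eta)|_0+|\eta|\,|\hat U(\eta)|_0\,|\p_y\hat{\tilde U}(\xi-\eta)|_k\Big)d\eta\\
&\le\int\|\hat U(\eta)\|_{\eta,k}\,\|\hat{\tilde U}(\xi-\eta)\|_{\xi-\eta,k}\,d\eta .
\end{aligned}
\end{equation}

\noindent{\bf Proof of Proposition \ref{bil}.} The triangle inequality gives $V_1(s,\xi)\le W_1(s,\eta)W_1(s,\xi-\eta)$. Since $\tau(s)\ge\frac34\tau_0$,
\[
W(s,\eta)\ge\sqrt{W_1W_2}\,(s,\eta)\ge\omega(s)^{-1/2}e^{\gamma(s-L)_+/2}e^{5\tau_0|\eta|/8},
\]
and hence $V_2(s,\xi)\le W(s,\eta)W(s,\xi-\eta)$. Thus
\[
V(s,\xi)\le W(s,\eta)W(s,\xi-\eta).
\]
Multiply \eqref{prod}, with $k=a$, by $V(s,\xi)$. Taking the supremum in $s$ inside the convolution and integrating in $\xi$ proves the proposition. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{uniq}.} Let $u$ and $\tilde u$ be the two solutions, and fix $T'<T$. For some $\rho>0$,
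\[
Q=\int e^{\rho|\xi|}\sup_{t\le T'}\big(\|\hat u(t,\xi)\|_{\xi,0}+\|\hat{\tilde u}(t,\xi)\|_{\xi,0}\big)d\xi<\infty .
\]
For $\mu\ge1$, put $t_1=\min(T',\rho/\mu)$, $\Omega(t,\xi)=e^{(\rho-\mu t)|\xi|-\mu t}$ and
\[
D=\int\sup_{t\le t_1}\Omega(t,\xi)\|(\hat u-\hat{\tilde u})(t,\xi)\|_{\xi,0}\,d\xi\le Q .
\]
For $t\le t_1$ we have $\Omega(t,\xi)\le\Omega(t,\eta)e^{\rho|\xi-\eta|}$. So \eqref{prod}, with $k=0$, gives
\[
\int\sup_{t\le t_1}\Omega\,|\widehat{N(u,u)}-\widehat{N(\tilde u,\tilde u)}|_0\,d\xi\le QD .
\]
The heat kernel satisfies $\|e^{t\p_z^2}f\|_{\xi,0}\le C(1+|\xi|+t^{-1/2})|f|_0$. Also $\Omega(t,\xi)=\Omega(t',\xi)e^{-\mu(1+|\xi|)(t-t')}$. Inserting these facts into \eqref{mild}, we obtain
\[
D\le CQD\,\sup_\xi\int_0^\infty(1+|\xi|+t^{-1/2})e^{-\mu(1+|\xi|)t}\,dt\le CQ\mu^{-1/2}D .
\]
If $\mu$ is large in terms of $Q$, then $D=0$. The step $\rho/\mu$ depends only on $\rho$ and $Q$, so finitely many repetitions cover $[0,T']$. \qed

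\end{document}
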